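\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cptwo}{\overline{\mathbb{CP}^2}}
\newcommand{\mirror}[1]{\overline{#1}}
\newcommand{\cinvt}{\nu^\sharp}

\title{Framed instanton homology, spheres, and the parity of $\cinvt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Sivek's theorem that the instanton concordance invariant $\cinvt(K)$ can be even only if it is zero. The proof combines the surgery exact triangle with two operations on embedded spheres: we blow up a sphere of square zero, and we twist about a sphere of square $-2$. It uses no basic classes, adjunction inequality, or conjugation symmetry.
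\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Baldwin and Sivek \cite{bs-concordance} used framed instanton homology \cite{km-yaft} to attach to each knot $K\subset S^3$ an integer
\[ \cinvt(K) = N(K) - N(\mirror{K}) \]
which depends only on its smooth concordance class. Here $\mirror{K}$ is the mirror of $K$, and $N(K)$ is the first $n\geq 0$ for which the map $I^\#(S^3) \to I^\#(S^3_n(K))$ in the surgery exact triangle vanishes, with coefficients in $\C$. They showed that there is a second integer $r_0(K)$ such that
\begin{equation} \label{eq:dim}
\dim I^\#(S^3_{p/q}(K)) = q\cdot r_0(K) + |p-q\cinvt(K)|
\end{equation}
for every nonzero slope $p/q$ in lowest terms with $q>0$. The main theorem of their sequel \cite[Theorem~1.2]{bs-concordance-2} restricts the possible values of $\cinvt$:

\begin{theorem}[Theorem~\ref{thm:parity}] \label{thm:main}
Let $K$ be a knot in $S^3$. If $\cinvt(K)$ is even, then $\cinvt(K)=0$.
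\end{theorem}

The original proof rests on the decomposition of cobordism maps by basic classes from \cite{bs-lspace}. It first establishes a conjugation symmetry for this decomposition. It then identifies $\cinvt(K)$, when positive, with the number of nonzero summands of a map induced by the trace of zero-surgery. Finally, a long calculation with matrices of binomial coefficients shows that the central summand is nonzero.

In this paper, we replace all of these steps with an argument that involves just three consecutive slopes. Its inputs are the exact triangle, the mod 4 degree of a cobordism map, and the constant and linear terms of the blow-up formula. We work directly from the definition of $\cinvt$, and do not need \eqref{eq:dim}.

\subsection{Outline of the proof}

The theorem reduces quickly to the claim that
\[ \dim I^\#(S^3_{n-1}(K)) \neq \dim I^\#(S^3_{n+1}(K)) \]
whenever $n$ is even and nonzero. To prove this we use the cobordisms
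\[ S^3_a(K) \to S^3 \to S^3_b(K), \]
each of which contains a sphere of square $b-a$.

Suppose that the two dimensions agree. The two choices of $w_2$ on the trace of $(n-1)$-surgery give two maps $I^\#(S^3) \to I^\#(S^3_{n-1}(K))$. Blowing up the sphere for $(a,b)=(n,n)$ shows that both are injective. Their images lie in different gradings, and a Dehn twist about the sphere for $(a,b)=(n+1,n-1)$ then forces the map $I^\#(S^3_{n+1}(K)) \to I^\#(S^3)$ to vanish. By exactness, the dimension drops by two between slopes $n-1$ and $n+1$, which is a contradiction.

\subsection{Earlier work}

The closest earlier work is that of Li and Ye \cite[Theorem~1.1 and Remark~1.4]{li-ye}. They define an analogue of $\cinvt$ over any field, and prove that if it equals an even integer $n$, then the framed instanton homologies of the two bundles on $S^3_n(K)$ differ in dimension by two. This extends and simplifies the case $n=0$ over $\C$, which is \cite[Theorem~6.1]{bs-concordance-2}. Our Proposition~\ref{prop:twist} is a form of one half of their statement, and the idea of using the $\Z/4\Z$ grading for this purpose is theirs. The identity \eqref{eq:twist} from which we derive it corresponds to the vanishing of one composite in the distance-two surgery triangle of Culler, Daemi, and Xie \cite{cdx}; see \cite[\S1.1]{li-ye}.

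Our other ingredient, Lemma~\ref{lem:sphere}, was obtained by Baldwin and Sivek from the adjunction inequality, and they applied it to the same surgery cobordisms; see \cite[Lemma~4.13]{bs-stein} and \cite[Proposition~6.7]{bs-lspace}. We prove it in a few lines from the blow-up formula instead. Blowing up a sphere to obtain a vanishing theorem is a familiar device for closed 4-manifolds, as in \cite{fs-immersed}.

What we add is the observation that these two facts together imply Theorem~\ref{thm:main}, along with a direct proof of each. We have not found this observation in the literature: Li and Ye quote Theorem~\ref{thm:main} from \cite{bs-concordance-2}, as a result which depends heavily on the coefficient field.

\subsection*{Organization}

Section~\ref{sec:background} states the properties of framed instanton homology that we take as known. Section~\ref{sec:spheres} contains the two arguments about spheres, and Section~\ref{sec:parity} deduces Theorem~\ref{thm:main} from them.

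\section{Cobordism maps and exact triangles} \label{sec:background}

In this section we fix notation and collect three standard results. See \cite[\S7]{scaduto} and \cite[\S2]{bs-concordance} for the constructions. We use coefficients in $\C$; any other field of characteristic zero gives the same dimensions, and hence the same invariant $\cinvt$.

To a closed, oriented 3-manifold $Y$ and a multicurve $\lambda\subset Y$, the theory assigns a finite-dimensional vector space $I^\#(Y,\lambda)$, whose isomorphism type depends on $\lambda$ only through its mod 2 homology class. We omit $\lambda$ when it is empty. We have $I^\#(S^3)\cong\C$ and $\dim I^\#(-Y)=\dim I^\#(Y)$.

A cobordism of pairs $(X,\nu)$ induces a map $I^\#(X,\nu)$, well-defined up to sign and compatible with composition. Its definition uses a framed arc between basepoints, which we always keep away from the spheres under discussion. The map is invariant under diffeomorphisms which are the identity near this arc and near $\partial X$. If the surface $\nu$ is closed, then up to sign the map depends on $\nu$ only through $[\nu]\in H_2(X;\Z/2\Z)$; see \cite[\S2]{li-ye}.

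\begin{theorem}[{\cite[Proposition~7.1]{scaduto}}] \label{thm:degree}
The groups $I^\#(Y)$ carry absolute $\Z/4\Z$ gradings. If $X:Y_0\to Y_1$ is a cobordism and $\nu\subset X$ is a closed surface, then $I^\#(X,\nu)$ is homogeneous of degree
\[ -\tfrac32\big(\chi(X)+\sigma(X)\big) + \tfrac12\big(b_1(Y_1)-b_1(Y_0)\big) + 2\,\nu\cdot\nu \pmod 4. \]
\end{theorem}

Evaluating the class $\mu(h)$ on the two-dimensional instanton moduli spaces defines a further map $D_{X,\nu}(h)$ for each $h\in H_2(X;\Z)$, with the same domain and codomain as $I^\#(X,\nu)$. We need only the following property of these maps.

\begin{theorem}[Blow-up formula] \label{thm:blowup}
Let $(X,\nu)$ be a cobordism with $b_1(X)=0$, and let $E\subset X$ be an embedded sphere of square $-1$. Write $X=X'\#\cptwo$ accordingly, with $\nu$ homologous to the sum of a surface $\nu'\subset X'$ and a multiple of $E$.
\begin{enumerate}
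\item If $\nu\cdot E$ is even, then $I^\#(X,\nu)=\pm I^\#(X',\nu')$ and $D_{X,\nu}(E)=0$.
\item If $\nu\cdot E$ is odd, then $D_{X,\nu}(h)=\pm(h\cdot E)\,I^\#(X',\nu')$ for all $h\in H_2(X;\Z)$.
\end{enumerate}
\end{theorem}

These are the terms of order zero and one in the formula of Fintushel and Stern \cite{fs-blowup}. They predate the general formula, and come from stretching the neck of the connected sum \cite{donaldson-kronheimer,kotschick}. For framed instanton homology they are contained in \cite[Theorem~1.16(4),(5)]{bs-lspace}, in whose notation $D_{X,\nu}(h)=\sum_s s(h)\,I^\#(X,\nu;s)$.

Now fix a knot $K\subset S^3$ with meridian $\mu$, and abbreviate $S^3_m(K)$ to $S^3_m$. Let
\[ X_m: S^3\to S^3_m \qquad\text{and}\qquad Z_m: S^3_m\to S^3 \]
be the trace of $m$-surgery and the same cobordism turned around, with its orientation reversed. Capping off a Seifert surface in the 2-handle gives generators $\Sigma_m$ of $H_2(X_m;\Z)$ and $\Sigma'_m$ of $H_2(Z_m;\Z)$, of squares $m$ and $-m$ respectively.

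\begin{theorem}[{\cite{floer}, \cite[\S7.5]{scaduto}}] \label{thm:triangle}
For each $m\in\Z$ and each multicurve $\lambda\subset S^3\setminus K$, there is an exact triangle
\[ \cdots\to I^\#(S^3,\lambda)\to I^\#(S^3_m,\lambda\cup\mu)\to I^\#(S^3_{m+1},\lambda)\to I^\#(S^3,\lambda)\to\cdots. \]
The first map is induced by $X_m$, with the union of $[0,1]\times\lambda$ and a cocore of the 2-handle as its surface. The third is induced by $Z_{m+1}$, with some surface.
\end{theorem}

We take $\lambda$ to be either empty or a meridian, and cap off the curves which are nullhomologous mod 2 by surfaces in collars of the boundary. This gives two triangles
\begin{align}
\cdots&\to I^\#(S^3)\xrightarrow{F_m} I^\#(S^3_m)\to I^\#(S^3_{m+1})\xrightarrow{H_{m+1}} I^\#(S^3)\to\cdots, \label{eq:triangle}\\
\cdots&\to I^\#(S^3)\xrightarrow{\tilde F_m} I^\#(S^3_m,\mu)\to I^\#(S^3_{m+1},\mu)\xrightarrow{\tilde H_{m+1}} I^\#(S^3)\to\cdots, \label{eq:triangle-mu}
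\end{align}
where $I^\#(S^3_k,\mu)$ is to be read as $I^\#(S^3_k)$ when $k$ is odd. If $m$ is odd then \eqref{eq:triangle} comes from $\lambda=\emptyset$ and \eqref{eq:triangle-mu} from $\lambda=\mu$; if $m$ is even it is the other way around. The surface in $X_m$ has mod 2 intersection number $1+\operatorname{lk}(\lambda,K)$ with $\Sigma_m$, and so
\begin{equation} \label{eq:bundles}
F_m=\pm I^\#(X_m,\Sigma_m) \quad\text{and}\quad \tilde F_m=\pm I^\#(X_m,\emptyset) \qquad\text{for odd } m.
\end{equation}

Let $d_m=\dim I^\#(S^3_m)$ and $\tilde d_m=\dim I^\#(S^3_m,\mu)$, so that $\tilde d_m=d_m$ for odd $m$. Since $I^\#(S^3)$ is one-dimensional, exactly one of $F_m$ and $H_{m+1}$ is nonzero, and
\begin{equation} \label{eq:step}
d_{m+1}=\begin{cases} d_m-1 & \text{if $F_m$ is injective and $H_{m+1}=0$,}\\ d_m+1 & \text{if $F_m=0$ and $H_{m+1}$ is surjective.}\end{cases}
\end{equation}
The same holds with tildes throughout. By definition, $N(K)$ is the least $m\geq0$ with $F_m=0$. It exists because the $d_m$ cannot decrease forever.

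\section{Spheres in surgery cobordisms} \label{sec:spheres}

In this section we study the composite cobordisms
\[ V_{a,b}=Z_a\cup_{S^3}X_b: S^3_a\to S^3_b. \]
Each is built from $[0,1]\times S^3$ by attaching one 2-handle along $\{0\}\times K$ and another along $\{1\}\times K$, and in particular is simply connected. The two cores and the annulus $[0,1]\times K$ form an embedded sphere $S$ in the class $\Sigma_b-\Sigma'_a$. Since $\Sigma'_a\cdot\Sigma_b=0$, we have
\begin{equation} \label{eq:S}
S\cdot S=b-a \qquad\text{and}\qquad S\cdot\Sigma_b=b.
\end{equation}

\subsection{Spheres of nonnegative square}

We begin with a general vanishing result.

\begin{lemma} \label{lem:sphere}
Let $(X,\nu)$ be a cobordism with $b_1(X)=0$. Suppose that $X$ contains an embedded sphere $S$ with $S\cdot S\geq0$, and that $h\cdot S\neq0$ for some $h\in H_2(X;\Z)$. Then $I^\#(X,\nu)=0$.
\end{lemma}

\begin{proof}
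Blowing up a point of $S\setminus\nu$ and passing to the proper transform lowers $S\cdot S$ by one. It preserves $h\cdot S$, and by Theorem~\ref{thm:blowup}(1) it preserves the cobordism map up to sign. We may therefore assume that $S\cdot S=0$.

Blow up one more point of $S\setminus\nu$ to get $\hat X$, with exceptional sphere $E$, and this time use the surface $\hat\nu=\nu+E$. Theorem~\ref{thm:blowup}(2) gives
\[ D_{\hat X,\hat\nu}(g)=\pm(g\cdot E)\,I^\#(X,\nu) \qquad\text{for all } g\in H_2(\hat X;\Z). \]
Thus it is enough to find a class $g$ with $D_{\hat X,\hat\nu}(g)=0$ and $g\cdot E\neq0$.

The proper transform $E'=S-E$ is a second sphere of square $-1$, so Theorem~\ref{thm:blowup} applies to it as well. If $\hat\nu\cdot E'$ is even, take $g=E'$. Then $D_{\hat X,\hat\nu}(g)=0$ by part (1), and $g\cdot E=1$. If $\hat\nu\cdot E'$ is odd, take $g=h-(h\cdot S)E$. Then $g\cdot E'=0$, so $D_{\hat X,\hat\nu}(g)=0$ by part (2), and $g\cdot E=h\cdot S\neq0$.
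\end{proof}

\begin{proposition} \label{prop:vanish}
We have $F_n\circ H_n=0$ and $\tilde F_n\circ\tilde H_n=0$ for all $n\neq0$, and also $F_1\circ H_0=0$.
\end{proposition}

\begin{proof}
These maps are induced by $V_{n,n}$ and $V_{0,1}$, equipped with some surfaces. By \eqref{eq:S}, Lemma~\ref{lem:sphere} applies with $h=\Sigma_n$ and $h=\Sigma_1$ respectively.
\end{proof}

\subsection{Spheres of square $-2$}

An embedded sphere $S$ of square $-2$ has a neighborhood diffeomorphic to the disk cotangent bundle of $S^2$. The Dehn twist about $S$ is a diffeomorphism supported in this neighborhood, and it acts on second homology by the Picard--Lefschetz formula $x\mapsto x+(x\cdot S)S$; see \cite{seidel}.

\begin{proposition} \label{prop:twist}
Let $n$ be even. If $F_{n-1}$ and $\tilde F_{n-1}$ are both injective, then $H_{n+1}=0$.
\end{proposition}

\begin{proof}
Write $\Sigma=\Sigma_{n-1}$ and $\Sigma'=\Sigma'_{n+1}$. The sphere $S\subset V_{n+1,n-1}$ has square $-2$, and $\Sigma\cdot S=n-1$ is odd. The Dehn twist about $S$ therefore sends $\Sigma$ to
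\[ \Sigma+(n-1)(\Sigma-\Sigma')\equiv\Sigma' \pmod 2, \]
and so $I^\#(V_{n+1,n-1},\Sigma)=\pm I^\#(V_{n+1,n-1},\Sigma')$. By \eqref{eq:bundles} and the composition law, this says that
\begin{equation} \label{eq:twist}
F_{n-1}\circ I^\#(Z_{n+1},\emptyset)=\pm\tilde F_{n-1}\circ I^\#(Z_{n+1},\Sigma').
\end{equation}

Since $\Sigma\cdot\Sigma$ is odd, Theorem~\ref{thm:degree} shows that the degrees of $F_{n-1}$ and $\tilde F_{n-1}$ differ by $2$ mod $4$. Their common domain $I^\#(S^3)$ is supported in a single grading, so their images meet only in zero. Hence both sides of \eqref{eq:twist} vanish, and injectivity gives
\[ I^\#(Z_{n+1},\emptyset)=I^\#(Z_{n+1},\Sigma')=0. \]
Up to sign $H_{n+1}$ is one of these two maps, because $H_2(Z_{n+1};\Z/2\Z)=\{0,\Sigma'\}$.
\end{proof}

\section{Even values of $\cinvt$} \label{sec:parity}

We can now prove Theorem~\ref{thm:main}, which we restate here.

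\begin{theorem} \label{thm:parity}
Let $K$ be a knot in $S^3$. If $\cinvt(K)$ is even, then $\cinvt(K)=0$.
\end{theorem}

We first deduce it from the following proposition, and then prove the proposition.

\begin{proposition} \label{prop:even}
If $n$ is even and nonzero, then $d_{n-1}\neq d_{n+1}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
If $n=N(K)$ is positive, then $F_{n-1}\neq0$ and $F_n=0$. Thus $d_{n-1}=d_{n+1}$ by \eqref{eq:step}, and Proposition~\ref{prop:even} says that $n$ is odd. The same applies to $\mirror K$, so each of $N(K)$ and $N(\mirror K)$ is zero or odd. This proves the theorem when at least one of them is zero.

Suppose that both are positive. As in \cite[Proposition~3.3]{bs-concordance}, they must then both be $1$. Indeed, $N(\mirror K)>0$ means that
\[ \dim I^\#(S^3_1(\mirror K))=\dim I^\#(S^3_0(\mirror K))-1. \]
Since $S^3_m(\mirror K)\cong-S^3_{-m}(K)$, this reads $d_0=d_{-1}+1$, so $H_0$ is surjective by \eqref{eq:step}. Proposition~\ref{prop:vanish} now gives $F_1=0$, and hence $N(K)=1$. By symmetry $N(\mirror K)=1$, so $\cinvt(K)=0$.
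\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
Suppose that $d_{n-1}=d_{n+1}$. If $F_{n-1}$ were zero, then $H_n$ would be surjective, so $F_n$ would be zero by Proposition~\ref{prop:vanish}. Two applications of \eqref{eq:step} would then give $d_{n+1}=d_{n-1}+2$. Thus $F_{n-1}$ is injective. Since $n\pm1$ are odd we also have $\tilde d_{n-1}=\tilde d_{n+1}$, and the same argument with tildes shows that $\tilde F_{n-1}$ is injective.

Proposition~\ref{prop:twist} now says that $H_{n+1}=0$. With $F_{n-1}$ injective and $H_{n+1}$ zero, \eqref{eq:step} gives $d_{n+1}=d_n-1=d_{n-1}-2$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis $n\neq0$ enters only when we cancel the factor $h\cdot S=n$ in Lemma~\ref{lem:sphere}. This step also uses the characteristic of the coefficient field, as some step must: Ghosh and Miller Eismeier \cite{gme} find that the analogue of $\cinvt$ over $\Z/2\Z$ equals $-4$ for the left-handed trefoil.
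\end{remark}

\begin{thebibliography}{CDX20}

\bibitem[BS18]{bs-stein}
J.~A. Baldwin and S.~Sivek, \emph{Stein fillings and $SU(2)$ representations}, Geom. Topol. \textbf{22} (2018), 4307--4380.

\bibitem[BS21]{bs-concordance}
J.~A. Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021), 1113--1175.

\bibitem[BS22]{bs-concordance-2}
J.~A. Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance, II}, arXiv:2206.11531.

\bibitem[BS23]{bs-lspace}
J.~A. Baldwin and S.~Sivek, \emph{Instantons and L-space surgeries}, J. Eur. Math. Soc. \textbf{25} (2023), 4033--4122.

\bibitem[CDX20]{cdx}
L.~Culler, A.~Daemi, and Y.~Xie, \emph{Surgery, polygons and $SU(N)$-Floer homology}, J. Topol. \textbf{13} (2020), 576--668.

\bibitem[DK90]{donaldson-kronheimer}
S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

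\bibitem[Flo90]{floer}
A.~Floer, \emph{Instanton homology, surgery, and knots}, Geometry of low-dimensional manifolds, 1 (Durham, 1989), London Math. Soc. Lecture Note Ser. 150, 1990, 97--114.

\bibitem[FS95]{fs-immersed}
R.~Fintushel and R.~J. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.

\bibitem[FS96]{fs-blowup}
R.~Fintushel and R.~J. Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. (2) \textbf{143} (1996), 529--546.

\bibitem[GME25]{gme}
S.~Ghosh and M.~Miller Eismeier, \emph{Framed instanton homology and Fr{\o}yshov's invariant}, arXiv:2511.18885.

\bibitem[KM11]{km-yaft}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem[Kot91]{kotschick}
D.~Kotschick, \emph{$SO(3)$-invariants for 4-manifolds with $b_2^+=1$}, Proc. London Math. Soc. (3) \textbf{63} (1991), 426--448.

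\bibitem[LY25]{li-ye}
Z.~Li and F.~Ye, \emph{Instanton dimensions of knot surgeries over arbitrary fields}, arXiv:2511.17877.

\bibitem[Sca15]{scaduto}
C.~W. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015), 744--810.

\bibitem[Sei08]{seidel}
P.~Seidel, \emph{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

\end{thebibliography}

\end{document}
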